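\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\rp}{\operatorname{Re}}
\newcommand{\ip}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Null lines and CR singularities]{Null lines and the quadratic
normal forms of real fourfolds in $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coffman's classification of the quadratic parts of CR singularities of
real $4$-manifolds in $\co^3$ is given a short, self-contained proof.
Placing the coordinate axes along null lines reduces both the existence
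and the uniqueness of the normal forms to rescalings and shears.
\end{abstract}

\maketitle

\section{Introduction}

A point of a real $4$-dimensional submanifold $M\subseteq\co^3$ is ``CR
singular'' when its tangent space is closed under multiplication by $i$.
Near such a point $M$ is a graph, whose second order terms are recorded
by two $2\times2$ matrices: an arbitrary $N$ and a symmetric $P$.
Coffman (\cite{c} Theorem 7.1) classified these pairs under holomorphic
coordinate changes. We reprove the classification in Section \ref{nf},
check the accompanying determinant signs in Section \ref{det}, and state
the result in Section \ref{sum}. Row numbers refer to Table 1 there.
Two rows of the original table each lack a real parameter. The table
proved here includes the amendment of Fang and Huang (\cite{fh} \S3),
which Example \ref{ex} shows to be necessary.

The argument of \cite{c} starts from a classification of $N$ alone,
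quoted from \cite{c2}. Its hard part comes when $N$ is Hermitian and
nonsingular, so that $P$ has to be normalized under $U(2)$ or $U(1,1)$.
That step uses Takagi's theorem, the canonical forms of Hermitian pairs
applied to $(N,P^*NP)$, and further explicit transformations to recover
$P$. The later treatment of Hermitian $N$ by Slapar and
Star\v{c}i\v{c} \cite{ss}, which also reaches higher dimensions, rests on
Hong's canonical form under complex orthogonal congruence \cite{h}.

None of those results is used here. When $N$ is Hermitian and $P$ is
nonsingular, we take the two null lines of $P$ as axes. The problem
becomes that of classifying two real numbers under
$(x,y)\sim(rx,y/r)\sim(y,x)$, for all ranks and signatures of $N$ at
once. When $N$ is not a multiple of a Hermitian matrix, we count the
null lines of $N$ instead. The prerequisites are the existence of
eigenvectors, the factorization of a binary quadratic form, and (for
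$P=0$) the law of inertia.

\section{Normal forms for the quadratic part}\label{nf}

Let $z=(z_1,z_2)^T$, and let $A^*$ be the conjugate transpose of $A$.
A symmetric matrix $P=\sm abbd$ will be written $P=(a,b,d)$. Put
$$n(z)=z^*Nz,\qquad p(z)=z^TPz.$$
A ``null line'' of $N$ or $P$ is a complex line through $0$ on which $n$
or $p$, respectively, vanishes.

\subsection{The transformation rule}

This Subsection follows \cite{c} \S2.1. Let $M$ be real analytic. After
a complex affine change, the CR singular point is the origin, with
tangent space $\{z_3=0\}$, and $M$ is a graph
$$z_3=z^TQz+n(z)+\tfrac12\overline{p(z)}+O(3).$$
Here $O(k)$ is a real analytic function of $z$ vanishing to order at
least $k$. Adding $\frac12p(z)-z^TQz$ to the coordinate $z_3$ gives
\begin{equation}\label{graph}
  z_3=z^*Nz+\rp(z^TPz)+O(3).
\end{equation}
If $(\tilde z,\tilde z_3)$ is a second holomorphic coordinate system of
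this kind, then the derivative of the transition map preserves
$\{z_3=0\}$. Since $z_3$ and $\tilde z_3$ are $O(2)$ on $M$, we have on
$M$
$$z=B\tilde z+O(2),\qquad \tilde z_3=cz_3+q(z)+O(3),$$
with $B$ invertible, $c\ne0$, and $q$ a holomorphic quadratic form.
Comparing the quadratic terms that are not holomorphic shows that the new
pair is $(cB^*NB,\bar cB^TPB)$. Every $(c,B)$ occurs, by a linear change
followed by the adjustment above. Setting $A=\sqrt{\bar c}\,B$ and
$u=c/|c|$, as in \cite{st}, we are left with the equivalence relation
\begin{equation}\label{act}
  (N,P)\sim(uA^*NA,\ A^TPA),\qquad A\in GL(2,\co),\quad |u|=1.
\end{equation}
In other words, we may change the basis of $\co^2$ and rotate the values
of $n$.

\begin{defn}
The pair $(N,P)$, or the matrix $N$, is ``flat'' if $N$ is a complex
multiple of a Hermitian matrix.
\end{defn}

Flatness is preserved by (\ref{act}), and means that the quadratic part
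of (\ref{graph}) can be made real valued. Rows 1--18 are non-flat and
rows 19--30 are flat, so the two groups can be treated separately.

\subsection{The non-flat case}\label{nonflat}

Let
$$D_\theta=\begin{pmatrix}1&0\\0&e^{i\theta}\end{pmatrix},\qquad
H_\tau=\begin{pmatrix}0&1\\\tau&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&1\\1&i\end{pmatrix}.$$
These matrices and their stabilizers appear in \cite{c2} and \cite{c}.
The use of $N^{-1}N^*$ at the start of the next proof is a standard
device (\cite{hs}, \cite{s}).

\begin{lem}\label{lem}
A non-flat $N$ can be brought by \mbox{\rm(\ref{act})} to exactly one of
the matrices $D_\theta$ $(0<\theta<\pi)$, $H_\tau$ $(0\le\tau<1)$, $K$.
The transformations fixing that matrix act on $P=(a,b,d)$ by exactly the
following maps:
\begin{align*}
D_\theta:&\quad P\mapsto(\alpha^2a,\ \alpha\delta b,\ \delta^2d),
   &&|\alpha|=|\delta|=1;\\
H_\tau:&\quad P\mapsto v\cdot(ra,\ b,\ d/r),
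   &&|v|=1,\ r\ne0,\ r\text{ real if }\tau>0;\\
K:&\quad P\mapsto v\cdot(a,\ b+isa,\ d+2isb-s^2a),
   &&|v|=1,\ s\in\re.
\end{align*}
\end{lem}

\begin{proof}
Suppose $N$ has no null line. Then $N$ is invertible. Let $\xi$ be an
eigenvector of $N^{-1}N^*$, and choose $\eta\ne0$ with $\eta^*N\xi=0$.
As $N^*\xi$ is a multiple of $N\xi$, also $\xi^*N\eta=0$. As
$n(\xi)\ne0$, the vectors $\xi,\eta$ form a basis. In this basis $N$ is
diagonal, and its entries have a non-real ratio. Scaling and ordering the
basis and choosing $u$ gives $D_\theta$.

If $N$ has a null line, take it as the first axis. Then
$N=\sm0\lambda\mu\nu$, and $(\lambda,\mu)\ne(0,0)$ by non-flatness. A
triangular matrix $A=\sm\alpha\beta0\delta$ acts by
\begin{equation}\label{tri}
(\lambda,\mu,\nu)\mapsto u\cdot\left(\bar\alpha\delta\lambda,\ \
\alpha\bar\delta\mu,\ \
\lambda\bar\beta\delta+\mu\beta\bar\delta+|\delta|^2\nu\right).
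\end{equation}
Use $u$ and $\alpha$ to arrange $\lambda,\mu\ge0$ and
$\max(\lambda,\mu)=1$. If $\lambda\ne\mu$, then
$\beta\mapsto\lambda\bar\beta+\mu\beta$ is onto $\co$, so $\nu$ can be
removed. This gives $H_\tau$, after exchanging the axes if necessary. If
$\lambda=\mu=1$, then $\rp\nu$ can be removed, leaving $\nu=it$, where
$t\ne0$ by non-flatness. Now $u=\operatorname{sign}t$,
$\delta=|t|^{-1/2}$, $\alpha=u/\delta$, $\beta=0$ gives $K$.

For the remaining claims, suppose $uA^*NA=N'$ with both $N$ and $N'$ on
the list. The matrix $D_\theta$ has no null line, the null lines of
$H_\tau$ are the two axes, and the only null line of $K$ is the first
axis. So $N$ and $N'$ are of the same type.

For $D_\theta$, the image of $n$ is the sector $0\le\arg\le\theta$, which
forces $\theta'=\theta$ and $u=1$. The preimages of the two edges of the
sector are the two axes, so $A=\diag(\alpha,\delta)$, and the condition
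on $A$ is $|\alpha|=|\delta|=1$.

For $H_\tau$, the matrix $A$ permutes the axes. Exchanging them would
make the upper right entry of $N'$ smaller in modulus than the lower left
one, so $A=\diag(\alpha,\delta)$. By (\ref{tri}) the conditions are
$u\bar\alpha\delta=1$ and $u\alpha\bar\delta\tau=\tau'$. Such a $u$
exists exactly when $\tau'=\tau$, the number $v=\alpha\delta$ has modulus
$1$, and $r=\alpha/\delta$ is real if $\tau>0$. Any nonzero $v$ and $r$
come from some $\alpha$ and $\delta$.

For $K$, the matrix $A$ preserves the first axis, and (\ref{tri}) gives
$$u\bar\alpha\delta=u\alpha\bar\delta=1,\qquad
u\cdot\left(2\rp(\bar\beta\delta)+i|\delta|^2\right)=i.$$
The first condition makes $u$ real. The solutions are therefore $u=1$,
$\alpha=\delta$, $|\delta|=1$, $\beta=is\delta$ with $s\in\re$; put
$v=\delta^2$. In each of the three cases, $A^TPA$ is as stated.
\end{proof}

The normal forms of $P$ can now be read off, much as in \cite{c}.

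Case (1). Let $N=D_\theta$. The numbers $|a|,|b|,|d|$ are invariant.
Rotate so that $a,d\ge0$. If $ad\ne0$, only $\alpha,\delta=\pm1$ remain,
giving $b\sim-b$. If $ad=0$, one of $\alpha,\delta$ is still free and
makes $b\ge0$. These are rows 1--3.

Case (2). Let $N=H_\tau$. The vanishing of each entry of $P$ is
invariant. If $b\ne0$, the requirement $b>0$ determines $v$, and only
$(a,d)\mapsto(ra,d/r)$ remains. For $\tau>0$, scale the first nonzero one
of $a,d$ (if any) to modulus $1$, which determines $r$ up to sign. For
$\tau=0$, scale the first nonzero one of $d,a$ (if any) to $1$, which
determines $r$. These are rows 4--6 and 10--12.

If $b=ad=0$, the classes are those of $(1,0,0)$, $(0,0,1)$, $(0,0,0)$.
Finally let $b=0\ne ad$. For $\tau>0$, make $a=1$; this leaves
$v=r=\pm1$, which fixes $d$. For $\tau=0$, make $d=1$; this leaves $r=v$,
acting by $a\mapsto v^2a$, so there is one representative with $a>0$.
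Together these are rows 7--9 and 13--15.

Case (3). Let $N=K$. If $a\ne0$, exactly one choice of $(v,s)$ makes $a$
positive and $b$ real. If $a=0\ne b$, exactly one choice makes $b$
positive and $d$ real. If $a=b=0$, then $|d|$ is a complete invariant.
These are rows 16--18.

\subsection{The flat case}\label{flat}

We may assume that $N$ is Hermitian. For an equivalence between two such
pairs we may take $u=\pm1$, since this is forced unless $N=0$. In a basis
$\xi,\eta$, the matrix $N$ is described by
$$x=n(\xi)\in\re,\qquad y=n(\eta)\in\re,\qquad w=\xi^*N\eta\in\co.$$
We separate cases by the rank of $P$, which is invariant. Normalizing $P$
first goes back to Izotov \cite{iz}; it is mentioned as an alternative in
\cite{c} and used in \cite{ss}. The saving here comes from putting a
nonsingular $P$ in antidiagonal form.

Case (4). Let $P$ have rank $2$. Then $p$ is a product of two independent
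linear forms, so it has exactly two null lines. Call a basis a ``frame''
if
$$p(\xi)=p(\eta)=0,\qquad \xi^TP\eta=2.$$
Frames exist, and in any frame $P$ becomes $(0,2,0)$. So two pairs are
equivalent exactly when they have frames in which their triples $(x,y,w)$
agree up to sign. Any two frames of $P$ differ by
$(\xi,\eta)\mapsto(\lambda\xi,\eta/\lambda)$ and possibly an exchange of
the vectors. These operations send $(x,y,w)$ to
$$\left(|\lambda|^2x,\ |\lambda|^{-2}y,\ (\bar\lambda/\lambda)w\right)
\qquad\text{and}\qquad(y,x,\bar w).$$
A complete invariant is therefore $|w|\ge0$ together with the class of
$(x,y)$ under $(x,y)\sim(rx,y/r)\sim(y,x)$, where
$r\in\re\setminus\{0\}$. The product $xy$ determines this class unless it
is zero, so each class has exactly one representative among
$$\text{(a) }\ (x,x),\ x\ge0;\qquad
\text{(b) }\ (x,-x),\ x>0;\qquad
\text{(c) }\ (0,1).$$

It remains to see that the flat entries of Table 1 with $\det P\ne0$ take
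each value of the invariant once. Here is the list of those entries, each
with a frame. In the first line $a,d>0$, $s_1=\epsilon_1/a$, and
$s_2=\epsilon_2/d$. In the third, $\kappa$ is the square root of $-1/d$
in the open first quadrant.
{\small
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{Rows}&N;\ P&\xi^T,\ \eta^T&(x,\ y,\ |w|)\\\hline
19,20,25,28&\diag(\epsilon_1,\epsilon_2);\ (a,0,d)
  &(1/\sqrt a,\ \pm i/\sqrt d)&(s_1+s_2,\ s_1+s_2,\ |s_1-s_2|)\\\hline
21&\diag(1,-1);\ (0,b,0)&(\sqrt{2/b},0),\ (0,\sqrt{2/b})
  &(2/b,\ -2/b,\ 0)\\
24&H_1;\ (1,0,d)&(1,\ \pm\kappa)
  &(2\rp\kappa,\ -2\rp\kappa,\ 2\ip\kappa)\\\hline
26&\diag(1,0);\ (0,1,0)&(0,2),\ (1,0)&(0,\ 1,\ 0)\\
23&H_1;\ (0,b,1)&(1,0),\ (-1/b^2,2/b)&(0,\ -4/b^3,\ 2/b)
\end{array}$$
}%
Rows 19, 20, 25, 28 correspond bijectively to
$$s_1\ge s_2>0,\qquad s_1\ge-s_2>0,\qquad s_1>s_2=0,\qquad s_1=s_2=0.$$
These sets partition $\{s_1\ge|s_2|\}$, so $(x,|w|)$ covers the closed
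first quadrant once. This accounts for type (a). Row 21 gives each class
of type (b) with $w=0$ once. Row 24 gives each one with $w\ne0$ once,
because $d\mapsto\kappa$ maps the upper half plane bijectively onto the
open quadrant. Rows 26 and 23 give type (c), with $|w|=0$ and with each
$|w|>0$ once, respectively.

Case (5). Let $P$ have rank $1$. Now call a basis a frame if $P\xi=0$ and
$p(\eta)=1$, so that $P$ becomes $(0,0,1)$. The other frames are
$(\alpha\xi,\pm\eta+\beta\xi)$ with $\alpha\ne0$, in which $x$ and $w$
become $|\alpha|^2x$ and $\bar\alpha(\pm w+\beta x)$. There are three
invariant possibilities.
\begin{itemize}
\item $x\ne0$. Arrange $x=1$ and $w=0$. This determines $u$, and $\eta$
up to sign, so $y\in\re$ is then a complete invariant. Rows 19 and 20
with $a=0<d$ give $y=1/d$ and $y=-1/d$. Row 25 with $a=0$ gives $y=0$.
\item $x=0\ne w$. Since $n(\eta+\beta\xi)=y+2\rp(\bar\beta w)$, we can
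arrange $y=0$ and then $w=1$. There is one class. It contains row 22, as
the frame $\xi=(1,-1)^T$, $\eta=(1,0)^T$ shows.
\item $x=w=0$. Here $|y|$ is a complete invariant. Row 27 with $a>0$
gives $|y|=1/a$, and row 29 gives $y=0$.
\end{itemize}
This exhausts the flat entries of the table with $P$ of rank $1$.

Case (6). Let $P=0$. By the law of inertia, $N$ is congruent up to sign
to exactly one of $\diag(1,1)$, $\diag(1,-1)$, $\diag(1,0)$, $0$. These
are the entries with $P=0$ in rows 19, 20, 27, 30. The classification is
complete.

\section{The sign of the determinant}\label{det}

The table in \cite{c} also lists the possible signs of $\det\Gamma$,
where $\Gamma=\sm N{\bar P}P{\bar N}$. For invertible $N$, a Schur
complement gives
$\det\Gamma=|\det N|^2\det(I-\bar N^{-1}PN^{-1}\bar P)$. Since
$\det(I-Y)=1-\tr Y+\det Y$ for a $2\times2$ matrix $Y$,
$$\det\Gamma=|\det N|^2+|\det P|^2-\tr(\bar XX),\qquad
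X=\operatorname{adj}(N)\bar P.$$
By continuity this holds for all $N$.

For $N=\diag(\lambda,\mu)$ the formula reads
$$\det\Gamma=|\lambda\mu|^2+|ad-b^2|^2-|\mu a|^2-|\lambda d|^2
-2|b|^2\rp(\lambda\bar\mu).$$
At $b=0$ this is $(|\lambda|^2-|a|^2)(|\mu|^2-|d|^2)$, which already
takes all three signs in each of rows 1--3, 19, 20, 25, and settles rows
27--30. Rows 21, 22, 26 have the values $(1+b^2)^2$, $1$, $1$.

For $N=H_\tau$ with $0\le\tau\le1$,
$$\det\Gamma=\tau^2+|ad-b^2|^2-(1+\tau^2)|b|^2-2\tau\rp(a\bar d).$$
At $ad=0$ this is $(|b|^2-1)(|b|^2-\tau^2)$, which takes all three signs
in each of rows 4--6 and 10--12, and settles row 23. At $b=0$ it is
$|a\bar d-\tau|^2$, which settles rows 7--9, 13--15, and 24.

For $N=K$ and real $a,b$, we get $\det\Gamma=|ad-b^2-1|^2-a^2-4b^2$. This
is $1-a^2$ in row 16 when $b=d=0$, and it is $(1-b^2)^2$ in rows 17
and 18.

\section{Summary}\label{sum}

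Sections \ref{nf} and \ref{det} prove the following.

\begin{thm}[\cite{c}, with rows 16 and 17 as in \cite{fh}]\label{main}
Near any CR singular point of a real analytic $4$-manifold
$M\subseteq\co^3$, there are holomorphic coordinates centered at the
point in which $M$ has the equation
$$z_3=z^*Nz+\rp(z^TPz)+O(3),$$
with a real analytic remainder and with $(N,P)$ in Table {\rm1}. The row
and the values of its parameters are uniquely determined by $M$ and the
point, apart from the identifications marked $\sim$. The quadratic part
can be made real valued exactly in rows {\rm19--30}. \qed
\end{thm}

The column ``Moduli'' counts the real parameters in a row, including
$\theta$ or $\tau$. The last column lists the signs that $\det\Gamma$
takes on that row.

\begin{center}
\small
\begin{tabular}{|r|c|c|l|c|c|}
\multicolumn{6}{c}{Table 1}\\[2pt]\hline
Row&$N$&$P$&Parameters&Moduli&Signs\\\hline
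1&$\diag(1,e^{i\theta})$&$(a,b,d)$&$a,d>0$, $b\in\co$, $b\sim-b$
  &5&$+,-,0$\\
2&$0<\theta<\pi$&$(0,b,d)$&$b,d\ge0$&3&$+,-,0$\\
3&&$(a,b,0)$&$a>0$, $b\ge0$&3&$+,-,0$\\\hline
4&&$(a,b,d)$&$b>0$, $|a|=1$, $d\in\co$,&5&$+,-,0$\\
&&&\quad$(a,d)\sim(-a,-d)$&&\\
5&$\sm01\tau0$&$(0,b,d)$&$b>0$, $|d|=1$, $d\sim-d$&3&$+,-,0$\\
6&$0<\tau<1$&$(0,b,0)$&$b>0$&2&$+,-,0$\\
7&&$(1,0,d)$&$d\in\co$&3&$+,0$\\
8&&$(0,0,1)$&&1&$+$\\
9&&$(0,0,0)$&&1&$+$\\\hline
10&&$(a,b,1)$&$b>0$, $a\in\co$&3&$+,-,0$\\
11&&$(1,b,0)$&$b>0$&1&$+,-,0$\\
12&$\sm0100$&$(0,b,0)$&$b>0$&1&$+,-,0$\\
13&&$(a,0,1)$&$a\ge0$&1&$+,0$\\
14&&$(1,0,0)$&&0&$0$\\
15&&$(0,0,0)$&&0&$0$\\\hline
16&&$(a,b,d)$&$a>0$, $b\in\re$, $d\in\co$&4&$+,-,0$\\
17&$\sm011i$&$(0,b,d)$&$b>0$, $d\in\re$&2&$+,0$\\
18&&$(0,0,d)$&$d\ge0$&1&$+$\\\hline\hline
19&$\diag(1,1)$&$(a,0,d)$&$0\le a\le d$&2&$+,-,0$\\\hline
20&&$(a,0,d)$&$0\le a\le d$&2&$+,-,0$\\
21&$\diag(1,-1)$&$(0,b,0)$&$b>0$&1&$+$\\
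22&&$(1,1,1)$&&0&$+$\\\hline
23&$\sm0110$&$(0,b,1)$&$b>0$&1&$+,0$\\
24&&$(1,0,d)$&$\ip d>0$&2&$+$\\\hline
25&&$(a,0,1)$&$a\ge0$&1&$+,-,0$\\
26&$\diag(1,0)$&$(0,1,0)$&&0&$+$\\
27&&$(a,0,0)$&$a\ge0$&1&$0$\\\hline
28&&$(1,0,1)$&&0&$+$\\
29&$0$&$(1,0,0)$&&0&$0$\\
30&&$(0,0,0)$&&0&$0$\\\hline
\end{tabular}
\end{center}

\begin{example}\label{ex}
The table in \cite{c} has $b=0$ in row 16 and $d=0$ in row 17, and
otherwise lists the same normal forms. The quadric
$$z_3=\bar z_1z_2+z_1\bar z_2+i|z_2|^2+\rp(z_1^2+2z_1z_2)$$
is in row 16 with $P=(1,1,0)$. By the uniqueness in Theorem \ref{main},
it is equivalent to no entry of the original table. The same is true of
$P=(0,1,1)$ in row 17. The reason is that the shear parameter $s$ of
Lemma \ref{lem} is real, so it removes only the imaginary part of a
coefficient.
\end{example}

\end{document}
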